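\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}

\title{Inversion of the Hermite processes\\ and the hidden signs of the Rosenblatt process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Brownian motion that drives a {\em Hermite process} can be recovered from that process. If the order is odd, the two generate the same filtration. If the order is even, the filtration is that of a {\em Rosenblatt process}, and infinitely many independent signs are lost: the underlying fractional Brownian motion is a series of mutually singular increasing processes with random signs, and the Rosenblatt process does not depend on these signs. We also prove that a Hermite process has essentially only one representation by multiple Wiener--It\^o integrals, so no other choice of kernels avoids the loss. Among the consequences, no nonconstant martingale of the driving noise is a functional of the Rosenblatt process, and Skorohod integrals with respect to this process are not determined by its path.
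\end{abstract}

{\bf AMS Classification Numbers: } 60G18, 60G22, 60G25, 60H05, 60H07, 60K35.

\medskip

{\bf Key words: } Rosenblatt process, Hermite process, fractional Brownian motion, canonical representation, sign clusters, Skorohod integral, prediction.

\section{Introduction}

Partial sums of a strongly dependent sequence need not be asymptotically Gaussian. Let $(\xi_j)$ be a stationary standard Gaussian sequence with $\E\xi_0\xi_j\sim j^{-\beta}$. Let $\varphi(\xi_0)$ be centered, square integrable and of Hermite rank $k$, where $0<k\beta<1$, and put $H=1-k\beta/2$. By the {\em Non Central Limit Theorem} of Dobrushin and Major \cite{DM} and Taqqu \cite{Ta}, the sums $n^{-H}\sum_{j\le nt}\varphi(\xi_j)$ converge in law to a multiple of the {\em Hermite process} of order $k$ and index $H$. This process is selfsimilar with stationary increments. It is the fractional Brownian motion (fBm) for $k=1$ and the {\em Rosenblatt process} for $k=2$.

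Tudor \cite{Tu} represented the Rosenblatt process through a Brownian motion $B$ on a finite interval; see \cite{PT} for general $k$. Up to a constant factor, the representation reads
\begin{equation}\label{rep}
Z_k(t)=\int_{[0,t]^k}\Big(\int_0^t g_u(y_1)\cdots g_u(y_k)\,du\Big)dB(y_1)\cdots dB(y_k),
\end{equation}
with the kernel $g$ given in (\ref{g}) below. For $k=1$ this is the formula of Molchan and Golosov \cite{MG}, which is {\em canonical}: the fBm and $B$ generate the same filtration. Prediction, martingale representation and likelihood inference for the fBm rest on this fact (see \cite{GN}, \cite{NVV}). It also ensures that a stochastic integral defined by means of $B$ is a functional of the fBm itself.

The theory for $k\geq2$ is by now substantial. It includes Skorohod integrals and It\^o formulas \cite{Tu}, \cite{Ar}, \cite{CDP}, local times \cite{KNSV} and densities \cite{LNN}, \cite{Mo}. All of it is developed on the Gaussian space of a noise that one does not observe. To our knowledge, it has not been decided for any $k\ge2$ whether this noise can be read from the process. For even $k$ the paths $B$ and $-B$ give the same $Z_k$, so the question is then whether $B$ can be recovered up to one global sign.

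We answer this question for every $k$ and every $H$.

\begin{description}
\item{$\bullet$} For odd $k$ the representation (\ref{rep}) is canonical, with an explicit inverse. For even $k$, the process $Z_k$ has the same filtration as a Rosenblatt process $R$ (Theorem \ref{T1}).
\item{$\bullet$} The fBm $X$ behind $R$ can be written $X(t)=\sum_i\sigma_i\mu_i([0,t])$, where the $\mu_i$ are mutually singular positive random measures and the $\sigma_i$ are independent fair signs, {\em independent of the measures and of $R$} (Theorem \ref{T2}). So for even $k$ the law of $B$ given $Z_k$ has no atoms. The whole path of $Z_k$ does not even improve the guess of whether two increments of $X$ have the same sign (Theorem \ref{T3}).
\item{$\bullet$} Every realization of a Hermite process in a finite sum of Wiener chaoses has the form (\ref{rep}) (Theorem \ref{T4}). The dichotomy is therefore a property of the processes and does not depend on the kernels.
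\end{description}

The closest earlier results are of two kinds. Tudor and Viens \cite{TV} and Chronopoulou, Tudor and Viens \cite{CTV} showed that the quadratic variations of $Z_k$ reproduce a Rosenblatt variable. \v{C}oupek, K\v{r}\'{\i}\v{z} and Maslowski \cite{CKM} deduced that the drift parameter of an equation with Rosenblatt noise can be identified exactly from a finite path. Our reconstruction extends the method of these papers.

The second kind comes from statistical mechanics. The signs of a discrete Gaussian free field are independent on suitable clusters. This was found by Lupu \cite{Lu} and related to the Edwards--Sokal coupling \cite{ES} by Lupu and Werner \cite{LW}. Continuum decompositions into measures with independent signs were proposed for the planar Ising field by Camia and Newman \cite{CN}, and established for the planar free field by Aru, Lupu and Sep\'ulveda \cite{ALS}. We apply the same discrete coupling to a long memory time series. The difficulty is to show that its clusters survive in the scaling limit, and the planar tools are not available. We obtain this from the second moment estimate behind the Non Central Limit Theorem (Lemma \ref{key}).

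Section 2 fixes the notation. Section 3 contains the reconstruction and Section 4 the decomposition of the fBm. Uniqueness of the representation is proved in Section 5. In Section 6 we show that Brownian martingales and Skorohod integrals are not functionals of the Rosenblatt process. Section 7 deals with prediction.

\section{On the Hermite processes}

We work on $[0,1]$; any finite horizon reduces to this one by selfsimilarity. All $\sigma$-fields are completed, and $(\F^Y_t)$ is the natural filtration of a process $Y$. We write $L^2=L^2([0,1])$, and $I_m$ denotes the multiple integral with respect to $B$ (see \cite{N}). The letters $c,C$ denote positive constants.

Fix $k\ge2$ and $H\in(\frac12,1)$, and set
$$\beta=\frac{2-2H}{k}\in\Big(0,\frac1k\Big),\qquad d=\frac{1-\beta}{2},\qquad G(x)=|x|^{-\beta}.$$
The kernel in (\ref{rep}) is
\begin{equation}\label{g}
g_u(y)=c_\beta\,(u/y)^{d}(u-y)^{d-1}1_{\{0<y<u\}},\qquad\text{with}\quad \int_0^1g_u(y)g_v(y)\,dy=G(u-v).
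\end{equation}
The last identity fixes $c_\beta$; see \cite[Section 5.1.3]{N}.

For measures $\nu,\nu'$ on $[0,1]^m$ let
$$\mathcal E(\nu,\nu')=\iint\prod_{a=1}^mG(u_a-v_a)\,\nu(du)\nu'(dv).$$
We say that a signed measure $\nu$ has finite energy if $\mathcal E(|\nu|,|\nu|)<\infty$. In that case we put
$$J(\nu)=I_m\Big(\int g_{u_1}\otimes\cdots\otimes g_{u_m}\,\nu(du)\Big).$$
For symmetric measures, $\E J(\nu)J(\nu')=m!\,\mathcal E(\nu,\nu')$. We identify a function with the measure having this density.

If $m\beta<1$ and $f\in L^2$, let $Z_m(f)=I_m(\int f(u)g_u^{\otimes m}du)$. We write $Z_m(\Delta)=Z_m(1_\Delta)$ for an interval $\Delta$, and $Z_m(t)=Z_m([0,t])$. The continuous version of $Z_m(t)$ is the Hermite process of order $m$ and index $1-m\beta/2$. We omit its normalizing constant, which plays no role. Two of these processes have their own names:
$$X=Z_1\quad\text{(the fBm)},\qquad R=Z_2\quad\text{(the Rosenblatt process)}.$$

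The operator $\Gamma f=\int f(u)g_u\,du$ is bounded on $L^2$, since $\Gamma^*\Gamma$ has the kernel $G(u-v)$. We have $X(f)=I_1(\Gamma f)$, and $J$ is bounded from $L^2([0,1]^2)$ to $L^2(\Omega)$. Identifying symmetric kernels with Hilbert--Schmidt operators, we also have
\begin{equation}\label{Rop}
R(f)=I_2(\Gamma M_f\Gamma^*),
\end{equation}
where $M_f$ is multiplication by the bounded function $f$.

The following fact is classical \cite{MG}, \cite{NVV}.

\begin{lemma}\label{can}
Let $w_t(u)=(u(t-u))^{-d}1_{\{0<u<t\}}$. Then $X(w_t)=c\int_0^ty^{-d}dB(y)$. Consequently $\F^X_t=\F^B_t$, and $\Gamma$ maps $L^2([0,t])$ onto a dense subspace of $L^2([0,t])$.
\end{lemma}

\pf We have $w_t\in L^2$ because $d<\frac12$. For $y<t$,
$$\Gamma w_t(y)=c_\beta\,y^{-d}\int_y^t(u-y)^{d-1}(t-u)^{-d}du=\frac{\pi c_\beta}{\sin\pi d}\,y^{-d},$$
and $\Gamma w_t(y)=0$ for $y>t$. All the assertions follow. \qed

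Let $\mathcal D_p$ be the partition of $[0,1]$ into $2^p$ equal intervals. Given a kernel $K(x,y)$, let $K_p$ be its average in $x$ over the interval of $\mathcal D_p$ containing $x$, and let $K_{pp}$ be its average in both variables. Since $\beta<1$, the average of $G(\cdot-y)$ over any interval containing $x$ is at most $CG(x-y)$. Therefore
\begin{equation}\label{dom}
|K(x,y)|\le CG(x-y)\quad\Longrightarrow\quad |K_p(x,y)|+|K_{pp}(x,y)|\le C'G(x-y).
\end{equation}
The right side is square integrable on $[0,1]^2$ because $\beta<\frac12$.

\begin{lemma}\label{wick}
For dyadic $t$, as $p\to\infty$,
$$Q_p(t):=2^p\sum_{\Delta\in\mathcal D_p,\ \Delta\subset[0,t]}\big(X(\Delta)^2-\E X(\Delta)^2\big)\longrightarrow R(t)\quad\text{in }L^2(\Omega).$$
\end{lemma}

\pf With $K(x,y)=G(x-y)$ and $p$ large,
\begin{equation}\label{err}
\E\big(Q_p(t)-R(t)\big)^2=2\int_0^t\!\!\int_0^t\big(K_{pp}^2-2K_p^2+K^2\big)\,dx\,dy .
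\end{equation}
The integrand tends to zero off the diagonal, and (\ref{dom}) gives dominated convergence. \qed

\section{Reconstruction from the variations}

Let $\nu$ be a symmetric measure of finite energy on $[0,1]^m$, with total mass $\bar\nu=\nu([0,1]^m)$. For $0\le i<n$, let $\nu_{n,i}$ be its image when $u\mapsto(u+i)/n$ is applied to each coordinate, and put
$$J_{n,i}(\nu)=n^{-m\beta/2}J(\nu_{n,i}).$$
For $m=0$ this is just the constant $\bar\nu$. If $m\beta<1$ and $\lambda_m$ is the uniform probability on the diagonal of $[0,1]^m$, we obtain the normalized increments
$$\zeta^{(m)}_{n,i}:=J_{n,i}(\lambda_m)=n^{1-m\beta/2}\Big(Z_m\Big(\frac{i+1}n\Big)-Z_m\Big(\frac in\Big)\Big).$$

Let $\nu,\nu'$ be positive, symmetric and of finite energy, with orders $m,m'$. The product formula for multiple integrals gives
\begin{equation}\label{prod}
J_{n,i}(\nu)J_{n,i}(\nu')=\sum_{r=0}^{m\wedge m'}r!\binom mr\binom{m'}r J_{n,i}(\nu\otimes_r\nu').
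\end{equation}
Here $\nu\otimes_r\nu'$ is the symmetrized marginal of $\prod_{a\le r}G(u_a-v_a)\nu(du)\nu'(dv)$ on the other $m+m'-2r$ variables. Indeed, by (\ref{g}) and Tonelli's theorem, the kernel associated with this measure is the symmetrized contraction of the two kernels. In particular the measure has finite energy, and it has finite mass because $G\ge1$ on $[-1,1]$. It is positive, it does not depend on $(n,i)$, and it is nonzero when $\nu$ and $\nu'$ are nonzero.

\begin{lemma}\label{var}
Let $\nu$ be symmetric, of finite energy and of order $m\ge1$. With remainders measured in $L^2(\Omega)$,
$$\sum_{i<[nt]}J_{n,i}(\nu)=\begin{cases}\bar\nu\,n^{1-m\beta/2}Z_m(t)+O(\sqrt n)&\text{if }m\beta<1,\\[2pt] O(\sqrt{n\log n})&\text{if }m\beta\ge1.\end{cases}$$
\end{lemma}

\pf We have $\E J_{n,i}(\nu)J_{n,j}(\nu)=m!\,\rho(i-j)$, where
$$\rho(l)=\iint\prod_{a=1}^mG(l+u_a-v_a)\,\nu(du)\nu(dv).$$
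Moreover $|\rho(l)|\le\rho(0)$, and $\rho(l)=\bar\nu^2|l|^{-m\beta}+O(|l|^{-m\beta-1})$ for $|l|\ge2$. This proves the second case. In the first case we apply the same estimates to $\nu-\bar\nu\lambda_m$. Its mass is zero, so its covariances are summable and its contribution is $O(\sqrt n)$. Finally $\sum_{i<[nt]}\zeta^{(m)}_{n,i}=n^{1-m\beta/2}Z_m(t)+O(1)$. \qed

\begin{theorem}\label{T1}
There is $c=c(k,H)>0$ such that the following holds for every $t\in[0,1]$, the limits being in $L^2(\Omega)$.

i) If $k$ is odd, then $\F^{Z_k}_t=\F^B_t$ and
\begin{equation}\label{cubic}
c\,X(t)=\lim_{n\to\infty}n^{\beta/2-1}\sum_{i<[nt]}\big(\zeta^{(k)}_{n,i}\big)^3 .
\end{equation}

ii) If $k$ is even, then $\F^{Z_k}_t=\F^R_t$ and
\begin{equation}\label{quad}
c\,R(t)=\lim_{n\to\infty}n^{\beta-1}\sum_{i<[nt]}\Big(\big(\zeta^{(k)}_{n,i}\big)^2-\E Z_k(1)^2\Big).
\end{equation}
\end{theorem}

\begin{remark}
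The limit (\ref{quad}) is the reproduction property of \cite{TV}, \cite{CTV}. It gives the inclusion $\F^R_t\subset\F^{Z_k}_t$.
\end{remark}

\noindent{\bf Proof of Theorem \ref{T1}: } By (\ref{prod}), $(\zeta^{(k)}_{n,i})^2$ is a sum of terms $J_{n,i}(\nu_m)$ of orders $m=0,2,\dots,2k$, each $\nu_m$ being positive and nonzero. The term of order $0$ is $\E Z_k(1)^2$. Since $\beta<\frac12$, Lemma \ref{var} gives (\ref{quad}) with $c=\bar\nu_2$.

Let $k$ be odd and multiply once more by $\zeta^{(k)}_{n,i}$. We get a sum of terms of odd orders with positive measures. The measure of order $1$ is nonzero, because it dominates $\nu_{k+1}\otimes_k\lambda_k$. Lemma \ref{var} now gives (\ref{cubic}). Hence $\F^X_t\subset\F^{Z_k}_t\subset\F^B_t$, and Lemma \ref{can} proves i).

Let $k$ be even. It remains to recover $Z_k$ from $R$. Take $m$ even with $2\le m\le k-2$, and set $Z_0(t)=t$. By (\ref{prod}) and Lemma \ref{var}, there are constants $a_m,b_m$ such that
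\begin{align*}
\sum_{i<[nt]}\zeta^{(2)}_{n,i}\zeta^{(m)}_{n,i}={}&n^{1-(m+2)\beta/2}Z_{m+2}(t)+a_mn^{1-m\beta/2}Z_m(t)\\
&+b_mn^{1-(m-2)\beta/2}Z_{m-2}(t)+O(\sqrt n).
\end{align*}
We have $1-(m+2)\beta/2>\frac12$. Thus $Z_{m+2}(t)$ is a limit in $L^2(\Omega)$ of functions of $Z_2,Z_{m-2},Z_m$ restricted to $[0,t]$. By induction $Z_k$ is adapted to $\F^R$. \qed

The reconstruction is not disturbed by a smoother signal. This gives a counterpart for $k\ge3$ of the singularity theorem of \cite{CKM}.

\begin{corollary}
Let $k\ge3$, so that $H+\beta<1$. Let $\Theta$ be any process, possibly dependent on $B$, with $\Theta(0)=0$ and H\"older paths of order $\gamma>H+\beta$. Then $Z_k$ and $\Theta$ are both adapted to the filtration of $Z_k+\Theta$. If $\PP(\Theta\equiv0)=0$, the laws of $Z_k$ and $Z_k+\Theta$ are mutually singular.
\end{corollary}

\pf Adding $\Theta$ changes the normalized increments by $O(n^{H-\gamma})=o(n^{-\beta})$, almost surely and uniformly in $i$. Since $n^{-1}\sum_i(1+(\zeta^{(k)}_{n,i})^2)$ is bounded in $L^1(\Omega)$, the limits in probability in (\ref{cubic}) and (\ref{quad}) are unchanged. Theorem \ref{T1} gives the first assertion. Passing to a subsequence, we obtain a Borel map $\Phi$ on path space with $\Phi(Z_k)=\Phi(Z_k+\Theta)=Z_k$ almost surely. Its set of fixed points separates the two laws. \qed

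\section{The signs hidden by the Rosenblatt process}

By Theorem \ref{T1}, the problem for even orders reduces to the pair $(X,R)$. The next theorem is the main result of the paper. It holds for every $\beta\in(0,\frac12)$, that is, for every Rosenblatt process and for every fBm of index greater than $\frac34$.

\begin{theorem}\label{T2}
On an extension of the probability space there exist a sequence $\mu=(\mu_i)_{i\ge1}$ of finite positive random measures on $[0,1]$, and independent symmetric signs $(\sigma_i)_{i\ge1}$ independent of $\mu$, with the following properties.

i) For every $f\in L^2$, we have $X(f)=\sum_i\sigma_i\mu_i(f)$ in $L^2(\Omega)$.

ii) The process $R$ is a measurable function of $\mu$.

iii) Almost surely, the $\mu_i$ have no atoms and are pairwise singular, and every interval of positive length is charged by infinitely many of them.
\end{theorem}

We first construct a discrete decomposition and then pass to the limit.

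\subsection{The discrete clusters}

Let $(\xi_j)_{j\in\mathbb Z}$ be a centered stationary Gaussian sequence with spectral density proportional to $(1-\cos\theta)^{-d}$. This is the FARIMA$(0,d,0)$ sequence. Its covariance is asymptotic to a positive multiple of $|j|^{2d-1}$ (see \cite{Ho}). We normalize it so that
$$r(j):=\E\xi_0\xi_j\sim|j|^{-\beta}.$$

\begin{lemma}\label{ferro}
The inverse $L$ of the matrix $(r(a-b))_{0\le a,b<n}$ satisfies $L_{ab}\le0$ for $a\ne b$.
\end{lemma}

\pf The power series of $1-(1-z)^d$ has nonnegative coefficients with sum $1$. Hence $(1-\cos\theta)^d=1-\chi(\theta)$, where $\chi$ is the characteristic function of a symmetric probability on $\mathbb Z$. Since $2d<1$, the function $1/(1-\chi)$ is integrable. Letting $s\uparrow1$ in $\sum_l s^l\chi^l\le2/(1-\chi)$, we see that the random walk with this step law is transient, and that $r$ is a positive multiple of its Green function. The restriction of the Green function to $\{0,\dots,n-1\}$ is $(\mathrm{Id}-P)^{-1}$, where $P$ is the substochastic transition matrix of the walk observed at its successive visits to this set. So $L$ is a positive multiple of $\mathrm{Id}-P$. \qed

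Put $K_{ab}=-L_{ab}|\xi_a\xi_b|\ge0$ for $a\neq b$. Given $\xi_0,\dots,\xi_{n-1}$, join each pair $\{a,b\}$ with $\xi_a\xi_b>0$ by an edge, independently and with probability $1-e^{-2K_{ab}}$. The connected components are called {\em clusters}. The next lemma is the coupling of \cite{ES}, \cite{Lu}, \cite{LW}.

\begin{lemma}\label{ESL}
Given $(|\xi_a|)_{a<n}$ and the edges, the sign of $\xi$ is constant on each cluster, and the signs of the clusters are independent and symmetric.
\end{lemma}

\pf Given the absolute values, a configuration of signs $(s_a)$ has probability proportional to
$$\prod_{a<b}e^{K_{ab}(s_as_b-1)}=\prod_{a<b}\Big(e^{-2K_{ab}}+(1-e^{-2K_{ab}})1_{\{s_a=s_b\}}\Big).$$
The joint weight of signs and edges is obtained by keeping the first summand for an absent edge and the second for a present edge. For fixed edges, this weight is the same for all configurations that are constant on the clusters, and it vanishes for the others. \qed

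Let $X^n$ be the signed measure on $[0,1]$ with density $x^n(u)=n^{\beta/2}\xi_{[nu]}$. For each cluster, restrict $|X^n|$ to the union of the intervals $[a/n,(a+1)/n)$ with $a$ in the cluster. List the resulting measures as $\mu^n_1,\mu^n_2,\dots$ in decreasing order of mass, breaking ties by position. Complete the list with zero measures, to which we attach further independent signs. By Lemma \ref{ESL},
$$X^n=\sum_i\sigma_i\mu_i^n,$$
where the $\sigma_i$ are independent symmetric signs, independent of $\mu^n=(\mu_i^n)_i$. The covariance $K^n(u,v)=n^\beta r([nu]-[nv])$ of $x^n$ satisfies
\begin{equation}\label{Kn}
|K^n(u,v)|\le CG(u-v),\qquad K^n(u,v)\to G(u-v)\quad\text{for }u\ne v .
\end{equation}

\subsection{The passage to the limit}

The danger is that $X^n$ might consist of very many small clusters, all of which vanish in the limit. The next lemma rules this out. For finite measures $\eta,\eta'$ we write
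$$\langle\eta,\eta'\rangle_p=2^p\sum_{\Delta\in\mathcal D_p}\eta(\Delta)\eta'(\Delta).$$
We also set $e_p=\E(Q_p(1)-R(1))^2$. By Lemma \ref{wick}, $e_p\to0$.

\begin{lemma}\label{key}
Let $m^n_i=\mu_i^n([0,1])$. Then $\sup_n\E\big(\sum_i(m^n_i)^2\big)^2<\infty$, and
\begin{align}
\limsup_{n\to\infty}\ 2\,\E\sum_{i\ne j}\langle\mu^n_i,\mu^n_j\rangle_p^2&\le e_p\qquad\text{for every }p,\label{off}\\
\lim_{N\to\infty}\limsup_{n\to\infty}\ \E\sum_{i>N}(m^n_i)^2&=0.\label{dust}
\end{align}
\end{lemma}

\pf Put $V=\sum_i(m_i^n)^2$. Then $V=\E\big(X^n([0,1])^2\,|\,\mu^n\big)$. Hence $\E V^2\le\E X^n([0,1])^4\le C$ by (\ref{Kn}).

Given $\mu^n$, the variable $\langle X^n,X^n\rangle_p=\sum_{i,j}\sigma_i\sigma_j\langle\mu_i^n,\mu_j^n\rangle_p$ has variance $2\sum_{i\ne j}\langle\mu^n_i,\mu^n_j\rangle^2_p$. On the other hand, $\int_0^1x^n(u)^2du$ is a function of $\mu^n$. Therefore
\begin{align*}
2\,\E\sum_{i\ne j}\langle\mu^n_i,\mu^n_j\rangle^2_p&\le\Var\Big(\langle X^n,X^n\rangle_p-\int_0^1x^n(u)^2du\Big)\\
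&=2\iint\big((K^n_{pp})^2-2(K^n_p)^2+(K^n)^2\big)\,du\,dv .
\end{align*}
By (\ref{dom}), (\ref{err}), (\ref{Kn}) and dominated convergence, the right side tends to $e_p$ as $n\to\infty$. This proves (\ref{off}).

In $\mathbb R^{2^p}$ consider the vectors $v_i=2^{p/2}(\mu^n_i(\Delta))_{\Delta\in\mathcal D_p}$ and the unit vector $\mathbf e=2^{-p/2}(1,\dots,1)$. We have
$$v_i\cdot v_j=\langle\mu_i^n,\mu_j^n\rangle_p,\qquad v_i\cdot\mathbf e=m_i^n,\qquad |v_i|^2\le2^p(m_i^n)^2,$$
the last inequality because $\mu^n_i$ is positive. Let $M=\sum_{i>N}v_i\otimes v_i$. The masses are decreasing, so $(m_i^n)^2\le V/N$ for $i>N$. Hence
$$\Big(\sum_{i>N}(m_i^n)^2\Big)^2=(M\mathbf e\cdot\mathbf e)^2\le\|M\|_{HS}^2=\sum_{i,j>N}(v_i\cdot v_j)^2\le\sum_{i\ne j}\langle\mu_i^n,\mu_j^n\rangle_p^2+\frac{4^pV^2}{N}.$$
Take expectations, and let $n$, then $N$, then $p$ tend to infinity. This gives (\ref{dust}). \qed

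\noindent{\bf Proof of Theorem \ref{T2}: } Give the finite positive measures on $[0,1]$ the weak topology. The masses are bounded in $L^4(\Omega)$, so the laws of the sequences $\mu^n$ are tight for the product topology. By Skorohod's representation theorem we may assume that, along a subsequence, $\mu_i^n\to\mu_i$ almost surely for every $i$. We use one independent sequence of signs $(\sigma_i)$ for all $n$.

Let $f$ be continuous. For each $i$, uniform integrability gives $\mu^n_i(f)\to\mu_i(f)$ in $L^2(\Omega)$. By (\ref{dust}) and Fatou's lemma,
$$\sum_i\E\big(\mu_i^n(f)-\mu_i(f)\big)^2\to0 .$$
So $X^n(f)$ converges in $L^2(\Omega)$ to $X'(f):=\sum_i\sigma_i\mu_i(f)$. By (\ref{Kn}), the variables $X'(f)$ form a centered Gaussian family with the covariance of $X$. Computing this covariance from the series, we get the equality of measures
\begin{equation}\label{two}
\E\sum_i\mu_i(du)\mu_i(dv)=G(u-v)\,du\,dv .
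\end{equation}
In particular $\E\sum_i\mu_i(|f|)^2\le C\|f\|_{L^2}^2$ for every Borel function $f$. Thus the series defines $X'(f)$ for all $f\in L^2$, continuously in $f$, and $X'$ has the law of $X$. Using the conditional law of $(\mu,\sigma)$ given $X'$, we realize $(\mu,\sigma)$ on an extension of the original space so that $X'=X$. This proves i).

By (\ref{two}), almost surely no $\mu_i$ charges a dyadic point. Therefore $\langle\mu_i^n,\mu_j^n\rangle_p\to\langle\mu_i,\mu_j\rangle_p$ in the above construction, and (\ref{off}) and Fatou's lemma give
\begin{equation}\label{off2}
2\,\E\sum_{i\ne j}\langle\mu_i,\mu_j\rangle_p^2\le e_p .
\end{equation}

Let $\kappa$ be a symmetric dyadic step function on $[0,1]^2$. Then $J(\kappa)$ is a centered quadratic form in finitely many increments of $X$. Given $\mu$, the series for these increments converge in $L^4$, by Khintchine's inequality. Consequently
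\begin{equation}\label{cv}
\E\big(J(\kappa)-\E(J(\kappa)\,|\,\mu)\big)^2=2\,\E\sum_{i\ne j}\Big(\iint\kappa\,d\mu_i\,d\mu_j\Big)^2 .
\end{equation}
Take $\kappa=2^p\sum1_{\Delta\times\Delta}$, summed over $\Delta\in\mathcal D_p$ with $\Delta\subset[0,t]$, so that $J(\kappa)=Q_p(t)$. By (\ref{off2}), the right side of (\ref{cv}) is at most $e_p$. Lemma \ref{wick} then shows that $R(t)=\lim_p\E(Q_p(t)\,|\,\mu)$ in $L^2(\Omega)$ for dyadic $t$. This proves ii).

The measure (\ref{two}) does not charge the diagonal, so the $\mu_i$ have no atoms. By the Cauchy--Schwarz inequality,
$$\langle\mu_i,\mu_j\rangle_p\ge\langle\mu_i\wedge\mu_j,\mu_i\wedge\mu_j\rangle_p\ge(\mu_i\wedge\mu_j)([0,1])^2 .$$
Hence (\ref{off2}) forces $\mu_i\wedge\mu_j=0$ for $i\ne j$. Finally, if only finitely many $\mu_i$ charge a dyadic interval, then $X$ has finite variation on it by i). For an fBm this event has probability zero. \qed

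We can now settle the inversion problem for even orders.

\begin{theorem}\label{T3}
Let $k$ be even, and let $\Delta,\Delta'$ be intervals of positive length.

i) Almost surely, the conditional law of $X(\Delta)$ given the path $(Z_k(t))_{t\in[0,1]}$ has no atoms. In particular $Z_k$ does not determine $B$ up to sign, nor up to any countable list of candidates.

ii) Almost surely, $\PP\big(X(\Delta)X(\Delta')>0\,\big|\,\F^{Z_k}_1\big)\ge\frac12$. Thus no guess of the sign of $X(\Delta)X(\Delta')$ based on $Z_k$ is correct more often than the constant guess $+$.
\end{theorem}

\pf By Theorems \ref{T1} and \ref{T2}, $Z_k$ is a function of $\mu$. Both properties are preserved by taking mixtures, so it suffices to prove them given $\mu$.

Given $\mu$, the variable $X(\Delta)=\sum_i\sigma_i\mu_i(\Delta)$ is a series with infinitely many nonzero coefficients. Condition on all the signs except $N$ whose coefficients are nonzero. By the Erd\H{o}s--Littlewood--Offord inequality, each value has probability at most $C/\sqrt N$. Since $N$ is arbitrary, i) follows.

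Given $\mu$, the events $\{X(\Delta)>0\}$ and $\{X(\Delta')>0\}$ have probability $\frac12$ and are increasing in the signs. By Harris' inequality \cite{Ha}, their intersection has probability at least $\frac14$. By symmetry the same holds for the event that both increments are negative. This proves ii). \qed

\begin{remark}
Reversing only $\sigma_1$ produces a second fBm, namely $X(t)-2\sigma_1\mu_1([0,t])$. It differs from $X$ by a nonconstant monotone function, and it has the same Rosenblatt process.
\end{remark}

\section{Uniqueness of the representation}

One may ask whether other kernels would give an invertible representation for even $k$. The following converse to the representation theorems of \cite{Tu}, \cite{PT} shows that there is no other choice.

\begin{theorem}\label{T4}
Let $W$ be an isonormal Gaussian process on a real separable Hilbert space $\mathfrak h$. Suppose that $(Y(t))_{t\in[0,1]}$ has the law of $Z_k$, and that all the $Y(t)$ belong to a fixed finite sum of Wiener chaoses of $W$. Then there is a Brownian motion $\widetilde B$ in the first chaos of $W$ such that $Y$ is given by (\ref{rep}) with $\widetilde B$ in place of $B$. In particular, for even $k$, the conditional law of $W$ given $Y$ has no atoms.
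\end{theorem}

\pf We use \cite[Theorem 6.12]{Ja}: if the highest nonzero chaos component of $F$ has order $m\ge1$, then $\PP(|F|>x)\ge\exp(-Cx^{2/m})$ for large $x$.

Let $k$ be odd. Applied to $Y$, formula (\ref{cubic}) defines a process $\widetilde X$ such that $(\widetilde X,Y)$ has the law of $(X,Z_k)$. Each $\widetilde X(t)$ is a centered Gaussian variable in a finite sum of chaoses, so it lies in the first chaos. Lemma \ref{can} associates with $\widetilde X$ a Brownian motion $\widetilde B$ in the first chaos. Since $Z_k$ is a function of $X$, the process $Y$ is the same function of $\widetilde X$. This is the claim.

Let $k$ be even. Formula (\ref{quad}) defines $\widetilde R$ such that $(\widetilde R,Y)$ has the law of $(R,Z_k)$. Since $Z_k$ is a function of $R$, it suffices to prove the claim for $\widetilde R$. The variables $\widetilde R(t)$ have a finite exponential moment, so they only have components of orders $1$ and $2$.

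{\em Step 1: the linear part vanishes.} Let $\Delta$ be an interval. After diagonalization,
$$\widetilde R(\Delta)=\sum_j\alpha_j(N_j^2-1)+\sum_jb_jN_j$$
with independent standard normal $N_j$. Near $0$, the derivative of $\log\E e^{\theta\widetilde R(\Delta)}$ equals
$$\sum_j\frac{2\theta\alpha_j^2}{1-2\theta\alpha_j}+\frac{d}{d\theta}\sum_j\frac{\theta^2b_j^2}{2(1-2\theta\alpha_j)} .$$
This function is meromorphic on $\mathbb C$. Its residue at $1/(2\alpha)$ is $-\frac12$ times the multiplicity of $\alpha$ among the $\alpha_j$. So the law determines the nonzero $\alpha_j$, and by (\ref{Rop}) they are the nonzero eigenvalues of the nonnegative operator $\Gamma M_{1_\Delta}\Gamma^*$. Comparing variances, we find that all $b_j$ vanish.

Thus $\widetilde R(f)=I^W_2(A(f))$, first for step functions and then by continuity for all $f\in L^2$. The map $A$ is linear and bounded from $L^2$ to the symmetric Hilbert--Schmidt operators on $\mathfrak h$, and $A(f)\ge0$ when $f\ge0$.

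{\em Step 2: a factorization.} Let $(h_a)$ be an orthonormal basis of $\mathfrak h$, and write $\langle A(f)h_a,h_b\rangle=\int f(x)q_{ab}(x)\,dx$. For almost every $x$ the matrix $q(x)$ is nonnegative definite. The Gram--Schmidt procedure gives measurable functions $\phi_a:[0,1]\to\ell^2$ with $\langle\phi_a(x),\phi_b(x)\rangle=q_{ab}(x)$. The formula $Th_a=\phi_a$ defines an operator $T:\mathfrak h\to L^2([0,1];\ell^2)$. It is bounded because $T^*T=A(1)$, and
$$A(f)=T^*M_fT\qquad\text{for bounded }f .$$

Like $T^*T$, the operator $TT^*$ is Hilbert--Schmidt. We write its kernel as $G(x-y)U(x,y)$, where $U(x,y)=U(y,x)^*$ is a Hilbert--Schmidt operator on $\ell^2$. Now
$$\E\widetilde R(f_1)\widetilde R(f_2)=2\tr A(f_1)A(f_2),\qquad \E\widetilde R(f_1)\widetilde R(f_2)\widetilde R(f_3)=8\tr A(f_1)A(f_2)A(f_3).$$
We compute these traces with the kernel of $TT^*$, and compare them with the same moments of $R$, computed with the kernel $G(x-y)$ of $\Gamma^*\Gamma$. The integrals converge absolutely because the kernels are square integrable. We obtain, almost everywhere,
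\begin{equation}\label{U}
\|U(x,y)\|_{HS}=1,\qquad\tr\big(U(x,y)U(y,z)U(z,x)\big)=1 .
\end{equation}

{\em Step 3: the case of equality.} By (\ref{U}),
$$1=\big\langle U(x,y),U(x,z)U(z,y)\big\rangle_{HS}\le\|U(x,z)U(z,y)\|_{HS}\le\|U(x,z)\|_{\rm op}\le1 .$$
Hence $U(x,z)$ has rank one and $U(x,y)=U(x,z)U(z,y)$. Fix $z$ such that this holds for almost all $(x,y)$, and write $U(x,z)=u_x\otimes v_x$ with unit vectors. Then $|\langle v_x,v_y\rangle|=1$ almost everywhere, so we may take $v_x$ equal to a fixed vector $v$. The function $u_x=U(x,z)v$ is measurable, and $U(x,y)=u_x\otimes u_y$.

Define the isometry $S:L^2\to L^2([0,1];\ell^2)$ by $Sf(x)=f(x)u_x$. We have shown that $TT^*=S\Gamma^*\Gamma S^*$. The range of $T$ is therefore contained in that of $S$, and $T=ST_0$ with $T_0=S^*T$. It follows that
$$A(f)=T_0^*M_fT_0,\qquad T_0T_0^*=\Gamma^*\Gamma .$$
Since $\Gamma$ has dense range, there is an isometry $O:L^2\to\mathfrak h$ with $T_0^*=O\Gamma$. Then $A(f)=O\,\Gamma M_f\Gamma^*\,O^*$. This is formula (\ref{Rop}) for the Brownian motion $\widetilde B(t)=W(O1_{[0,t]})$.

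The last assertion of the theorem follows from Theorem \ref{T3}. \qed

\section{Martingales and Skorohod integrals}

We now show that the basic objects of stochastic calculus depend on the hidden signs. We use two criteria.

\begin{lemma}\label{pos}
Let $F=\lim_nJ(\kappa_n)$ in $L^2(\Omega)$, where $\kappa_n\in L^2([0,1]^2)$ and $\kappa_n\ge c1_{\Delta\times\Delta}$ for a fixed $c>0$ and a fixed dyadic interval $\Delta$. Then $F$ is not $\F_1^R$-measurable.
\end{lemma}

\pf After symmetrizing and averaging over fine dyadic squares, we may assume that the $\kappa_n$ are symmetric step functions. By (\ref{cv}),
$$\E\big(F-\E(F\,|\,\mu)\big)^2\ge2c^2\,\E\sum_{i\ne j}\mu_i(\Delta)^2\mu_j(\Delta)^2 .$$
The right side is positive by Theorem \ref{T2} iii), while $R$ is a function of $\mu$. \qed

\begin{lemma}\label{flip}
Let $f_n\in L^2$ satisfy $\|f_n\|_{L^1}\to0$ and $\inf_n\E X(f_n)^2>0$. Let $U$ be $\F^B_1$-measurable and let the $V_n$ be $\F^R_1$-measurable. If $UX(f_n)-V_n\to0$ in probability, then $U=0$ almost surely.
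\end{lemma}

\pf All these variables are functions of $(\mu,\sigma)$. Let $\tau_N$ be the map that reverses the signs $\sigma_i$ with $i>N$. It preserves the probability and fixes $V_n$. Moreover
$$X(f_n)\circ\tau_N=-X(f_n)+2\sum_{i\le N}\sigma_i\mu_i(f_n).$$
By (\ref{two}), $\E\big(\mu_i([0,1])\mu_i(|f_n|)\big)\le C\|f_n\|_{L^1}$. So the last sum tends to $0$ in probability. Subtracting from the hypothesis its image under $\tau_N$, we get
$$(U+U\circ\tau_N)\,X(f_n)\to0\quad\text{in probability}.$$
Since $\PP(|X(f_n)|\le\eta)\le C\eta$ uniformly in $n$, this forces $U\circ\tau_N=-U$. On the other hand, $U$ is a limit in probability of functions of $\mu$ and finitely many signs. Hence $U\circ\tau_N\to U$ in probability as $N\to\infty$, and $U=0$. \qed

If only a global sign were lost, martingales such as $B(t)^2-t$ would be functionals of $R$. In fact no martingale survives.

\begin{theorem}\label{T5}
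Let $N$ be a local martingale of the filtration $\F^B$ such that $N(t)$ is $\F^R_1$-measurable for every $t$. Then $N$ is constant.
\end{theorem}

\pf Let $M(t)=X(w_t)=c\int_0^ty^{-d}dB(y)$ be the martingale of Lemma \ref{can}. We can write $N(t)=N(0)+\int_0^tU_s\,dM(s)$, with $U$ predictable and $\int_0^1U_s^2s^{-2d}ds<\infty$ almost surely. By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $t\in(0,1)$ we have $\varepsilon^{-1}\int_t^{t+\varepsilon}(U_s-U_t)^2ds\to0$ almost surely. For such $t$,
$$\varepsilon^{-1/2}\big(N(t+\varepsilon)-N(t)\big)-U_tX(f_\varepsilon)\to0\quad\text{in probability},$$
where $f_\varepsilon=\varepsilon^{-1/2}(w_{t+\varepsilon}-w_t)$. The variance of $X(f_\varepsilon)$ tends to $c^2t^{-2d}>0$.

The function $w_{t+\varepsilon}-w_t$ is negative on $(0,t)$, and its integral over $[0,1]$ is positive because $\int w_t=Ct^{1-2d}$. Therefore
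$$\|f_\varepsilon\|_{L^1}\le2\varepsilon^{-1/2}\int_t^{t+\varepsilon}w_{t+\varepsilon}(u)\,du\le C\varepsilon^{1/2-d}\to0 .$$
Lemma \ref{flip} gives $U_t=0$ almost surely, for almost every $t$. \qed

Following \cite[Section 6]{Tu}, the Skorohod integral with respect to $R$ is
$$\int_0^tv_s\,\delta R(s)=\delta^2\Big(\int_0^tv_s\,g_s\otimes g_s\,ds\Big),$$
where $\delta^2$ is the double divergence with respect to $B$. We use two of its properties (see \cite[Sections 6 and 7]{Tu}). First, Meyer's inequality gives
\begin{equation}\label{meyer}
\Big\|\int_t^{t+\varepsilon}v_s\,\delta R(s)\Big\|_{L^2(\Omega)}\le C\varepsilon^{1-\beta}\sup_{t\le s\le t+\varepsilon}\|v_s\|_{\mathbb D^{2,2}} .
\end{equation}
Second, if $F\in\mathbb D^{2,4}$ and $a\in L^2([0,1]^2)$ is symmetric, then
\begin{equation}\label{ibp}
\delta^2(Fa)=FI_2(a)-2\langle DF,I_1(a)\rangle+\langle D^2F,a\rangle ,
\end{equation}
where $I_1(a)$ is the random function $y\mapsto I_1(a(\cdot,y))$.

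\begin{theorem}\label{T6}
i) For every $t\in(0,1]$, the variable $\int_0^tR(s)\,\delta R(s)$ is not $\F_1^R$-measurable.

ii) Let $\varphi\in C^3(\mathbb R)$ have derivatives of polynomial growth, and put $S(t)=\int_0^t\varphi(R(s))\,\delta R(s)$. If $S(t)$ is $\F^R_1$-measurable for every $t$, then $\varphi(R(t))=\varphi(0)$ for all $t$, almost surely.
\end{theorem}

\pf Let $a_t=\int_0^tg_u\otimes g_u\,du$. We have $2\int_0^tR\,\delta R=I_4(a_t\otimes a_t)$. The product formula then gives the It\^o formula of \cite{Tu} in the form
$$R(t)^2=2\int_0^tR(s)\,\delta R(s)+4J(\kappa)+\E R(t)^2,\qquad\kappa(u,v)=G(u-v)1_{[0,t]^2}(u,v).$$
Lemma \ref{pos} applies to $J(\kappa)$, and i) follows.

For ii), fix $t\in(0,1)$. Put $\Delta_\varepsilon=[t,t+\varepsilon]$, $b_\varepsilon=a_{t+\varepsilon}-a_t$ and $F=\varphi(R(t))$. The chain rule and the equivalence of moments on a fixed chaos give $\|\varphi(R(s))-F\|_{\mathbb D^{2,2}}\le C|s-t|^{1-\beta}$. By (\ref{meyer}),
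$$S(t+\varepsilon)-S(t)=\delta^2(Fb_\varepsilon)+O(\varepsilon^{2-2\beta})\quad\text{in }L^2(\Omega).$$
We expand the first term by (\ref{ibp}), using
$$DF=2\varphi'(R(t))I_1(a_t),\qquad D^2F=2\varphi'(R(t))a_t+4\varphi''(R(t))I_1(a_t)\otimes I_1(a_t).$$

Let $h_v(u)=G(u-v)1_{[0,t]}(u)$. Since $\beta<\frac12$, the map $v\mapsto h_v$ is continuous into $L^2$. We have
$$\langle a_t,b_\varepsilon\rangle=\int_{\Delta_\varepsilon}\|h_v\|_{L^2}^2\,dv,\qquad\langle I_1(a_t)\otimes I_1(a_t),b_\varepsilon\rangle=\int_{\Delta_\varepsilon}X(h_v)^2\,dv ,$$
and both are $O(\varepsilon)$ in $L^1(\Omega)$. Next,
$$\langle I_1(a_t),I_1(b_\varepsilon)\rangle=J(\kappa_\varepsilon)+\langle a_t,b_\varepsilon\rangle,\qquad\kappa_\varepsilon(u,v)=h_v(u)1_{\Delta_\varepsilon}(v).$$
Replacing $h_v$ by $h_t$ in $\kappa_\varepsilon$ causes an error whose norm in $L^2(\Omega)$ is at most
$$C\sup_{v\in\Delta_\varepsilon}\|h_v-h_t\|_{L^2}\Big(\iint_{\Delta_\varepsilon^2}G(v-v')\,dv\,dv'\Big)^{1/2}=o(\varepsilon^{1-\beta/2}).$$
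Finally $J(h_t\otimes1_{\Delta_\varepsilon})=X(h_t)X(\Delta_\varepsilon)+O(\varepsilon)$.

Both $\varepsilon$ and $\varepsilon^{2-2\beta}$ are $o(\varepsilon^{1-\beta/2})$. So, in probability,
$$S(t+\varepsilon)-S(t)-\varphi(R(t))R(\Delta_\varepsilon)=-4\varphi'(R(t))X(h_t)X(\Delta_\varepsilon)+o(\varepsilon^{1-\beta/2}).$$
The left side is $\F^R_1$-measurable by assumption. Apply Lemma \ref{flip} with $f_\varepsilon=\varepsilon^{\beta/2-1}1_{\Delta_\varepsilon}$. It gives $\varphi'(R(t))X(h_t)=0$ almost surely. The Gaussian variable $X(h_t)$ is nondegenerate, hence $\varphi'(R(t))=0$. By continuity, $\varphi'$ almost surely vanishes on the range of $R$, which is an interval containing $0$. \qed

\begin{remark}
The pathwise integral of $\varphi(R)$ is a functional of $R$. Theorem \ref{T6} shows that its splitting into a Skorohod integral and trace terms cannot be computed from the path. For the fBm this difficulty does not arise, by Lemma \ref{can}. By Theorem \ref{T1} it does not arise for any odd order.
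\end{remark}

\section{On the prediction problem}

Fix $0<s<t\le1$. For $u>s$, consider the prediction kernel of the fBm (see \cite{GN}):
$$\psi_u(x)=\frac{\sin\pi d}{\pi}\Big(\frac{u(u-s)}{x(s-x)}\Big)^{d}\frac{1_{\{0<x<s\}}}{u-x}.$$
Put $\varrho_u^2=\E X(\psi_u)^2$, and let $H_k$ be the monic Hermite polynomial of degree $k$.

\begin{theorem}\label{T7}
i) If $k$ is odd, the optimal predictor of $Z_k$ from its own past is
\begin{equation}\label{pred}
\E\big(Z_k(t)\,|\,\F^{Z_k}_s\big)=Z_k(s)+\int_s^t\varrho_u^k\,H_k\big(X(\psi_u)/\varrho_u\big)\,du ,
\end{equation}
where $X$ is computed on $[0,s]$ from the observed path by (\ref{cubic}).

ii) Let $P_B=\E(R(t)\,|\,\F^B_s)$ and $P_R=\E(R(t)\,|\,\F^R_s)$, and let $P_{\rm lin}$ be the best linear predictor of $R(t)$ from $(R(u))_{u\le s}$. Then
$$\E\big(R(t)-P_B\big)^2<\E\big(R(t)-P_R\big)^2<\E\big(R(t)-P_{\rm lin}\big)^2 .$$
\end{theorem}

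\pf The beta integral
$$\int_y^s\frac{(x-y)^{d-1}(s-x)^{-d}}{u-x}\,dx=\frac{\pi}{\sin\pi d}\,(u-y)^{d-1}(u-s)^{-d}$$
shows that $\Gamma\psi_u=g_u1_{[0,s]}$. In particular $\varrho_u^2\le C(u-s)^{-\beta}$, so $\varrho_u^k$ is integrable on $(s,t)$. Conditioning a multiple integral on $\F^B_s$ restricts its kernel to $[0,s]^k$. Hence the right side of (\ref{pred}) equals $\E(Z_k(t)\,|\,\F^B_s)$ for every $k$, and i) follows from Theorem \ref{T1}.

For order $2$ the same formula reads
$$P_B-R(s)=\lim_{\varepsilon\to0}J\Big(\int_{s+\varepsilon}^t\psi_u\otimes\psi_u\,du\Big).$$
The functions $\psi_u$ are positive on $(0,s)$. By Lemma \ref{pos}, $P_B$ is not $\F^R_1$-measurable. So $P_B\ne P_R$, which gives the first inequality.

Suppose now that $P_R=P_{\rm lin}$. Then $P_B-P_R=I_2(b)$ for a symmetric kernel $b$ supported by $[0,s]^2$, and this variable is orthogonal to $L^2(\F^R_s)$. Let $\tilde b$ be the kernel of $\Gamma^*b\,\Gamma$. For bounded $f,h$ supported by $[0,s]$,
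$$0=\E\big(I_2(b)R(f)R(h)\big)=8\iint f(x)h(y)\,G(x-y)\,\tilde b(x,y)\,dx\,dy .$$
Thus $\tilde b=0$ on $[0,s]^2$, and Lemma \ref{can} gives $b=0$. This contradicts $P_B\ne P_R$. \qed

\begin{remark}
Two questions remain open here. The measures $\mu_i$ were obtained along a subsequence, and we do not claim that their law is unique or that they are functions of $R$. We also do not know whether $\F^R$ is generated by some other Brownian motion. If it is, then by Theorem \ref{T5} that Brownian motion is not an $\F^B$-martingale, and by Theorem \ref{T4} the process $R$ does not lie in a finite sum of its chaoses.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} B. Arras (2015): A white noise approach to stochastic integration with respect to the Rosenblatt process. {\em Potential Anal.} 43.

\bibitem{ALS} J. Aru, T. Lupu and A. Sep\'ulveda (2023): Excursion decomposition of the 2D continuum GFF. arXiv:2304.03150.

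\bibitem{CN} F. Camia and C.M. Newman (2009): Ising (conformal) fields and cluster area measures. {\em Proc. Natl. Acad. Sci. USA} 106.

\bibitem{CTV} A. Chronopoulou, C.A. Tudor and F.G. Viens (2011): Self-similarity parameter estimation and reproduction property for non-Gaussian Hermite processes. {\em Commun. Stoch. Anal.} 5.

\bibitem{CDP} P. \v{C}oupek, T.E. Duncan and B. Pasik-Duncan (2022): A stochastic calculus for Rosenblatt processes. {\em Stochastic Process. Appl.} 150.

\bibitem{CKM} P. \v{C}oupek, P. K\v{r}\'{\i}\v{z} and B. Maslowski (2024): Parameter estimation and singularity of laws on the path space for SDEs driven by Rosenblatt processes. arXiv:2403.12610.

\bibitem{DM} R.L. Dobrushin and P. Major (1979): Non-central limit theorems for non-linear functionals of Gaussian fields. {\em Z. Wahrsch. Verw. Gebiete} 50.

\bibitem{ES} R.G. Edwards and A.D. Sokal (1988): Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. {\em Phys. Rev. D} 38.

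\bibitem{GN} G. Gripenberg and I. Norros (1996): On the prediction of fractional Brownian motion. {\em J. Appl. Probab.} 33.

\bibitem{Ha} T.E. Harris (1960): A lower bound for the critical probability in a certain percolation process. {\em Proc. Cambridge Philos. Soc.} 56.

\bibitem{Ho} J.R.M. Hosking (1981): Fractional differencing. {\em Biometrika} 68.

\bibitem{Ja} S. Janson (1997): {\em Gaussian Hilbert Spaces.} Cambridge University Press.

\bibitem{KNSV} G. Kerchev, I. Nourdin, E. Saksman and L. Viitasaari (2021): Local times and sample path properties of the Rosenblatt process. {\em Stochastic Process. Appl.} 131.

\bibitem{LNN} L. Loosveldt, Y. Nachit and I. Nourdin (2026): Malliavin calculus and densities for chaos-driven stochastic differential equations. arXiv:2604.24189.

\bibitem{Lu} T. Lupu (2016): From loop clusters and random interlacements to the free field. {\em Ann. Probab.} 44.

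\bibitem{LW} T. Lupu and W. Werner (2016): A note on Ising random currents, Ising-FK, loop-soups and the Gaussian free field. {\em Electron. Commun. Probab.} 21.

\bibitem{MG} G.M. Molchan and Yu.I. Golosov (1969): Gaussian stationary processes with asymptotic power spectrum. {\em Soviet Math. Dokl.} 10.

\bibitem{Mo} E. Moldavskaya (2026): Malliavin smoothness of Hermite processes of arbitrary order and their Wiener integrals. arXiv:2609.13320.

\bibitem{NVV} I. Norros, E. Valkeila and J. Virtamo (1999): An elementary approach to a Girsanov formula and other analytical results on fractional Brownian motions. {\em Bernoulli} 5.

\bibitem{N} D. Nualart (2006): {\em The Malliavin Calculus and Related Topics.} Second edition, Springer.

\bibitem{PT} V. Pipiras and M.S. Taqqu (2010): Regularization and integral representations of Hermite processes. {\em Statist. Probab. Lett.} 80.

\bibitem{Ta} M.S. Taqqu (1979): Convergence of integrated processes of arbitrary Hermite rank. {\em Z. Wahrsch. Verw. Gebiete} 50.

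\bibitem{Tu} C.A. Tudor (2008): Analysis of the Rosenblatt process. {\em ESAIM Probab. Stat.} 12, 230--257.

\bibitem{TV} C.A. Tudor and F.G. Viens (2009): Variations and estimators for self-similarity parameters via Malliavin calculus. {\em Ann. Probab.} 37.

\end{thebibliography}

\end{document}
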